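\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=black]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\d}{\mathrm{d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\operatorname{Id}}

\title{A short proof of the Kalnins-Eisenhart-Miller separation theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the KEM separation theorem of Rajaratnam and McLenaghan: in a space of constant curvature and arbitrary signature, orthogonal separable coordinates always diagonalize a non-trivial concircular tensor. The same argument gives their classification of orthogonally separable metrics with diagonal curvature. Instead of integrating the non-linear equations for the metric, we solve the linear equations for the eigenvalues of the tensor. Two identities show that, unless the metric is a product, only $n-1$ of these $n(n-1)$ equations need to be solved. The proof is valid on a whole coordinate box, with no restriction to generic points.
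\end{abstract}

\tableofcontents

\section{Introduction}

In the article \cite{RM14b}, Rajaratnam and McLenaghan classified the orthogonal coordinates which separate the geodesic Hamilton-Jacobi equation and have \emph{diagonal curvature}, meaning that $R_{ikkj}=0$ for distinct $i,j,k$. This condition is automatic when the curvature is constant. They deduced the KEM separation theorem, which reduces orthogonal separation in spaces of constant curvature to the study of concircular tensors; see \cite{RMV16} for its applications. The purpose of the present article is to give a simpler proof of both results.

The problem goes back to Eisenhart \cite{Eis34}, who expressed these metrics through $n(n-1)$ functions $\sigma_{ij}(x_i)$ subject to non-linear functional equations. His work underlies the classification by Kalnins and Miller in Riemannian signature \cite{Kal86}. Crampin obtained a concircular tensor under a non-degeneracy assumption \cite[proposition~6]{Cra03}. The proof in \cite{RM14b} removes this assumption by a case analysis of which $\sigma_{ij}$ are constant, followed by a step-by-step normalization of the others. Later, Bolsinov, Konyaev and Matveev \cite{BKM25} proved the completeness of an explicit list of the constant curvature metrics, indexed by labelled rooted forests and allowing complex coordinates. They also proved that the concircular tensor is essentially unique. Their classification, which we do not reprove, rests on a long analysis from their work on compatible Poisson structures.

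Our proof never introduces the functions $\sigma_{ij}$. We construct the concircular tensor first and then read off the metric. The new ingredient is Proposition~\ref{prop:row}, by which the concircular equations for a single suitable coordinate imply all the others. From \cite{RM14b} we keep the notion of a connecting coordinate, the division into cases by the number of such coordinates, and the use of sectional curvatures in the exceptional case. From \cite{Eis34} we keep the system \eqref{eq:S} and one integration, which we need for only one pair of coordinates. The ordering of coordinates behind Proposition~\ref{prop:root} is the one visible in the graphs of \cite{Kal86,BKM25}.

\subsection{Concircular tensors and separable webs}

Throughout, $(M,g)$ is a smooth pseudo-Riemannian manifold of dimension $n\geq2$, and symmetric $2$-tensors are identified with self-adjoint endomorphisms. Coordinates are real and are defined on a \emph{box}, that is, a product of open intervals. A symmetric tensor $L$ is a \emph{concircular tensor} (CT) if
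\begin{equation}\label{eq:CT}
\nabla_kL_{ij}=\tfrac12(\alpha_ig_{jk}+\alpha_jg_{ik})
\end{equation}
for a $1$-form $\alpha$. Taking the trace shows that $\alpha=\d\tr L$. We call $L$ \emph{non-trivial} if it is not a multiple of $g$.

A \emph{characteristic Killing tensor} is a symmetric solution of $\nabla_{(i}K_{jk)}=0$ which has real simple eigenvalues at each point and is locally diagonal in some coordinates. Orthogonal coordinates are separable exactly when they locally diagonalize such a tensor \cite{Eis34,Ben97}. Its eigenspaces form the associated \emph{separable web}.

\emph{KEM coordinates} \cite{RM14a} are defined recursively. They are orthogonal coordinates which diagonalize a non-trivial CT and restrict to KEM coordinates on the integral manifolds of each of its multidimensional eigenspaces.

\subsection{Separable metrics with diagonal curvature}

Two families of metrics occur. For the first, partition $\{1,\dots,n\}$ into a set $B$ and a collection $P$ of non-empty sets, with $|B|+|P|\geq2$. Either $B$ or $P$ may be empty. Put
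\begin{equation}\label{eq:reg}
g=\sum_{a\in B}\Phi_a\prod_{b\in B\setminus\{a\}}(\sigma_a-\sigma_b)\,\d x_a^2
+\sum_{I\in P}\Big(\prod_{b\in B}(e_I-\sigma_b)\Big)g^I .
\end{equation}
Here $\Phi_a$ and $\sigma_a$ are functions of $x_a$, the $\sigma_a$ are non-constant, the $e_I$ are distinct constants, and $g^I$ is a diagonal metric in the variables $(x_i)_{i\in I}$ alone. For the second family, let $P$ be a partition of $\{2,\dots,n\}$ and put
\begin{equation}\label{eq:exc}
g=\Phi_1\,\d x_1^2+\sum_{I\in P}\rho_I^2\,g^I ,
\end{equation}
where the $\rho_I$ are positive non-constant functions of $x_1$. The two results of \cite{RM14b} can now be stated.

\begin{theorem}[Classification]\label{thm:class}
Orthogonal coordinates are separable with diagonal curvature if and only if, after renumbering, $g$ has the form \eqref{eq:reg} or \eqref{eq:exc} with every $g^I$ separable and of diagonal curvature.
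\end{theorem}

\begin{theorem}[KEM Separation Theorem]\label{thm:KEM}
Let $(M,g)$ have constant curvature.
\begin{enumerate}
\item[(i)] In any orthogonal separable coordinates, $g$ has the form \eqref{eq:reg}.
\item[(ii)] Let $K$ be a characteristic Killing tensor, and let $V\subseteq M$ be open, connected and simply connected. Then there is a non-trivial CT $L$ on $V$ which preserves each eigenspace of $K$. It can be chosen so that every CT on $V$ preserving these eigenspaces is a polynomial in $L$ with constant coefficients. The eigenspaces of such an $L$ depend only on the separable web of $K$.
\end{enumerate}
\end{theorem}

Part (ii) applies near every point of $M$, and on all of $M$ when $M$ is simply connected. It makes explicit two matters left implicit in \cite{RM14b}, where the proof is carried out in a chart. Simple connectedness cannot be omitted (Remark~\ref{rem:global}). Also, uniqueness of the eigenspaces requires a choice of $L$, since in Cartesian coordinates every constant diagonal matrix is a CT.

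Section~\ref{sec:prelim} sets up the equations. Theorem~\ref{thm:class} is proved in Section~\ref{sec:class}, and Theorem~\ref{thm:KEM} in Section~\ref{sec:cc}.

\section{Preliminary results}\label{sec:prelim}

The material in this section is known. Write $g=\sum_ig_i\,\d x_i^2$. In the formulas below, $i,j,k$ are distinct unless stated otherwise. Put
\[
\gamma_{ij}=\partial_i\log|g_j|,\qquad
Q_{ijk}=\gamma_{ik}\gamma_{jk}-\gamma_{ij}\gamma_{jk}-\gamma_{ji}\gamma_{ik}.
\]
Levi-Civita's criterion \cite{LC04,Eis34} says that the coordinates are separable if and only if $\partial_j\gamma_{ij}=-\gamma_{ij}\gamma_{ji}$ and $\partial_j\gamma_{ik}=Q_{ijk}$. In any orthogonal coordinates one has $R_{ikkj}=\frac14g_k(2\partial_j\gamma_{ik}+Q_{ijk})$ \cite{Eis34}. Separability with diagonal curvature is therefore equivalent to the system
\begin{subequations}\label{eq:S}
\begin{align}
\partial_j\gamma_{ij}&=-\gamma_{ij}\gamma_{ji},\label{eq:Sa}\\
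\partial_k\gamma_{ij}&=0,\label{eq:Sb}\\
\gamma_{ik}\gamma_{jk}&=\gamma_{ij}\gamma_{jk}+\gamma_{ji}\gamma_{ik}.\label{eq:Sc}
\end{align}
\end{subequations}

Next let $L=\sum_i\lambda_i\,\partial_i\otimes\d x_i$. For $i\neq j$ and any $k$ we have, without summation,
\[
\nabla_kL^i{}_i=\partial_k\lambda_i,\qquad
\nabla_jL^j{}_i=(\lambda_i-\lambda_j)\Gamma^j_{ji}=\tfrac12(\lambda_i-\lambda_j)\gamma_{ij}.
\]
Equation \eqref{eq:CT} requires these to equal $\alpha_i\delta_{ik}$ and $\frac12\alpha_i$ respectively, and its components with three distinct indices hold trivially. Hence $L$ is a CT if and only if each $\lambda_i$ is a function of $x_i$ alone and
\begin{equation}\label{eq:E}
E_{ij}:=\lambda_i'-(\lambda_i-\lambda_j)\gamma_{ij}=0\qquad(i\neq j).
\end{equation}
From now on $\lambda_i$ always denotes a function of $x_i$. The two equations $E_{ij}=E_{ji}=0$ can then be combined as
\begin{equation}\label{eq:pair}
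\d(\lambda_i-\lambda_j)=(\lambda_i-\lambda_j)(\gamma_{ij}\,\d x_i+\gamma_{ji}\,\d x_j).
\end{equation}
This is linear and homogeneous in $\lambda_i-\lambda_j$, so that difference vanishes either everywhere or nowhere. The metric is recovered from $L$ as follows (cf.\ \cite{Ben05,RM14a}).

\begin{proposition}\label{prop:metric}
If orthogonal coordinates diagonalize a non-trivial CT, then $g$ has the form \eqref{eq:reg}.
\end{proposition}

\begin{proof}
Put $i$ and $j$ in the same class when $\lambda_i\equiv\lambda_j$. There are at least two classes. Let $B$ be the set of $a$ for which $\sigma_a:=\lambda_a$ is non-constant. Each such $a$ is alone in its class. Let $P$ consist of the other classes, and let $e_I$ be the constant eigenvalue on $I\in P$. For $i,j$ in different classes, \eqref{eq:E} reads $\partial_i\log|g_j|=\partial_i\log|\lambda_j-\lambda_i|$. Thus $g_j/\prod_{b\in B\setminus\{j\}}(\lambda_j-\lambda_b)$ depends only on the variables in the class of $j$, which is \eqref{eq:reg}.
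\end{proof}

\section{Classification of separable metrics with diagonal curvature}\label{sec:class}

We now assume \eqref{eq:S} and look for a non-trivial solution of \eqref{eq:E}.

\begin{definition}
For $i\neq j$, write $i\to j$ if $\gamma_{ij}$ is not identically zero. These arrows define a graph on $\{1,\dots,n\}$. The coordinate $i$ is \emph{connecting} if $i\to j$ for all $j\neq i$.
\end{definition}

By \eqref{eq:Sb}, $\gamma_{ij}$ depends only on $x_i$ and $x_j$, and by \eqref{eq:Sa} it satisfies a homogeneous linear differential equation in $x_j$. So if $i\to j$, there is a slice $x_i=c$ on which $\gamma_{ij}$ has no zeros. Restricting to this slice gives a cancellation rule:
\begin{equation}\label{eq:cancel}
\text{if } i\to j,\quad \partial_iF=0\quad\text{and}\quad \gamma_{ij}F=0,\quad\text{then } F=0 .
\end{equation}

\begin{proposition}\label{prop:root}
If $i\to j\to k$ and $i\neq k$, then $i\to k$. If the underlying undirected graph is connected, there is a connecting coordinate.
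\end{proposition}

\begin{proof}
If $i\to j\to k$ but $\gamma_{ik}=0$, then \eqref{eq:Sc} gives $\gamma_{ij}\gamma_{jk}=0$, contrary to \eqref{eq:cancel}. This proves the first statement.

Choose $i$ so that $D_i=\{i\}\cup\{k: i\to k\}$ is as large as possible. By the first statement, no arrow leaves $D_i$. Suppose an arrow $j\to k$ enters $D_i$ from outside, so that $\gamma_{ij}=0$. Then $j\to i$, for otherwise $k\neq i$ and \eqref{eq:Sc} gives $\gamma_{ik}\gamma_{jk}=0$, again contrary to \eqref{eq:cancel}. Hence $D_j\supseteq D_i\cup\{j\}$, which contradicts the choice of $i$. So $D_i$ is a connected component of the graph.
\end{proof}

The next proposition is the main step.

\begin{proposition}\label{prop:row}
Suppose that $1$ is a connecting coordinate. If $E_{1j}=0$ for all $j\neq1$, then all the equations \eqref{eq:E} hold. Moreover, the solutions of \eqref{eq:E} form a space of dimension at most two.
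\end{proposition}

\begin{proof}
For arbitrary functions $\lambda_i(x_i)$, equations \eqref{eq:Sa} and \eqref{eq:Sc} give the identities
\begin{gather}
\partial_jE_{ij}=\lambda_j'\gamma_{ij}+(\lambda_i-\lambda_j)\gamma_{ij}\gamma_{ji}=\gamma_{ij}E_{ji},\label{eq:I1}\\
\gamma_{jk}(E_{ik}-E_{ij})-\gamma_{ik}(E_{jk}-E_{ji})=(\lambda_j-\lambda_i)Q_{ijk}=0.\label{eq:I2}
\end{gather}
Suppose all $E_{1j}$ vanish. Applying \eqref{eq:I1} to $(1,j)$ and to $(j,1)$ gives $\gamma_{1j}E_{j1}=0$ and $\partial_1E_{j1}=0$. So $E_{j1}=0$ by \eqref{eq:cancel}. For $j,k\neq1$, identity \eqref{eq:I2} now gives $\gamma_{1k}E_{jk}=0$. Since $E_{jk}$ does not involve $x_1$, it vanishes too.

For the last statement, suppose a solution has $\lambda_1=\lambda_2=0$ at a given point. By \eqref{eq:pair}, $\lambda_1(x_1)\equiv\lambda_2(x_2)$, so $\lambda_1\equiv0$. Then $\gamma_{1j}\lambda_j=E_{1j}=0$, and every $\lambda_j$ vanishes by \eqref{eq:cancel}.
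\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Assume \eqref{eq:S}. There are three cases.

\medskip\noindent\textbf{Case 1} (no connecting coordinate).
For each $i$ some $\gamma_{ij}$ vanishes, so \eqref{eq:E} forces $\lambda_i$ to be constant. The solutions of \eqref{eq:E} are then exactly the assignments of one constant to each component of the graph. By Proposition~\ref{prop:root} there are at least two components. Assigning distinct constants gives a non-trivial CT, so $g$ has the form \eqref{eq:reg} by Proposition~\ref{prop:metric}.

\medskip\noindent\textbf{Case 2} (at least two connecting coordinates, say $1$ and $2$).
By \eqref{eq:Sa} and \eqref{eq:Sb}, the form $\gamma_{12}\,\d x_1+\gamma_{21}\,\d x_2$ is closed. Write it as $\d\log f$ with $f(x_1,x_2)>0$. Then
\[
\partial_1\partial_2f=f(\partial_2\gamma_{12}+\gamma_{12}\gamma_{21})=0,
\]
so $f=\lambda_1(x_1)-\lambda_2(x_2)$. By \eqref{eq:pair}, these two functions satisfy $E_{12}=E_{21}=0$.

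For each $k>2$, choose a slice $x_2=c$ on which $\gamma_{2k}$ has no zeros, and define
\[
\lambda_k(x_k)=\lambda_2(c)-\frac{\lambda_2'(c)}{\gamma_{2k}(c,x_k)} .
\]
This makes $E_{2k}$ vanish on the slice. Identity \eqref{eq:I2} reads $\gamma_{2k}E_{1k}=\gamma_{1k}E_{2k}$, so $E_{1k}$ also vanishes on the slice. It does not involve $x_2$, and hence vanishes everywhere. By Proposition~\ref{prop:row} we have a CT, which is non-trivial because $\lambda_1>\lambda_2$. So $g$ again has the form \eqref{eq:reg}.

\medskip\noindent\textbf{Case 3} (exactly one connecting coordinate, say $1$).
By Proposition~\ref{prop:root}, an arrow $j\to1$ would make $j$ connecting. So all $\gamma_{j1}$ vanish, and $g_1$ depends only on $x_1$. By \eqref{eq:Sa} and \eqref{eq:Sb}, so does each $\gamma_{1j}$. Equation \eqref{eq:Sc} becomes $\gamma_{jk}(\gamma_{1k}-\gamma_{1j})=0$, so by \eqref{eq:cancel} an arrow $j\to k$ with $j,k\neq1$ forces $\gamma_{1j}=\gamma_{1k}$.

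Partition $\{2,\dots,n\}$ into classes $I$ according to the function $\gamma_{1j}$. Choose $\rho_I(x_1)>0$ with $2\rho_I'/\rho_I=\gamma_{1j}$ for $j\in I$. No arrow joins different classes, so $g_j/\rho_I^2$ depends only on the variables in $I$. This is \eqref{eq:exc}. By construction, the $\rho_I$ are non-constant and no two of them are proportional.

\medskip
It remains to check that a metric of the form \eqref{eq:reg} or \eqref{eq:exc} satisfies \eqref{eq:S} if and only if every $g^I$ does. By a \emph{block} we mean a set $I\in P$ or a single index outside these sets. Within $I$, the metrics $g$ and $g^I$ have the same $\gamma_{ij}$. So we must show that the equations involving more than one block hold automatically.

Let $i,j$ lie in different blocks. For \eqref{eq:reg} we have $\gamma_{ij}=\lambda_i'/(\lambda_i-\lambda_j)$, where $\lambda_a=\sigma_a$ on $B$ and $\lambda_i=e_I$ on $I$. For \eqref{eq:exc} we have $\gamma_{1j}=2\rho_I'/\rho_I$ for $j\in I$, and $\gamma_{ij}=0$ for $i\neq1$. Equations \eqref{eq:Sa} and \eqref{eq:Sb} follow at once. Equation \eqref{eq:Sc} is symmetric in $i,j$, which leaves three possibilities. If just $j,k$ share a block, it holds because $\gamma_{ji}=0$ and $\gamma_{ij}=\gamma_{ik}$. If just $i,j$ share a block, it holds because $\gamma_{ik}=\gamma_{jk}=0$. If the three blocks differ, each term vanishes for \eqref{eq:exc}, while for \eqref{eq:reg} the equation is $\lambda_i'\lambda_j'$ times the identity
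\[
\frac1{(\lambda_i-\lambda_k)(\lambda_j-\lambda_k)}
=\frac1{\lambda_i-\lambda_j}\Big(\frac1{\lambda_j-\lambda_k}-\frac1{\lambda_i-\lambda_k}\Big).\qedhere
\]
\end{proof}

\section{Spaces of constant curvature}\label{sec:cc}

Let $g$ have constant curvature $\kappa$. All orthogonal coordinates then have diagonal curvature, so the only task left for part (i) is to find a non-trivial CT in Case~3.

\begin{proof}[Proof of Theorem~\ref{thm:KEM}]
(i) In Case~3, reparametrize $x_1$ so that $\Phi_1=\varepsilon=\pm1$, and put $\omega=\varepsilon\kappa$. Let $I\neq J$ be classes, with $j\in I$ and $k\in J$. In the warped product \eqref{eq:exc}, the planes $\partial_1\wedge\partial_j$ and $\partial_j\wedge\partial_k$ have sectional curvatures $-\varepsilon\rho_I''/\rho_I$ and $-\varepsilon\rho_I'\rho_J'/(\rho_I\rho_J)$ respectively (see \cite{MRS99}). Therefore
\[
\rho_I''+\omega\rho_I=0,\qquad \rho_J''+\omega\rho_J=0,\qquad \rho_I'\rho_J'+\omega\rho_I\rho_J=0 .
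\]
By the first two equations, the energy $c_I=(\rho_I')^2+\omega\rho_I^2$, its analogue $c_J$ and the Wronskian $W_{IJ}=\rho_I\rho_J'-\rho_I'\rho_J$ are constant. By the third,
\begin{equation}\label{eq:pyth}
c_J\rho_I^2+c_I\rho_J^2-W_{IJ}^2=2\rho_I\rho_J(\rho_I'\rho_J'+\omega\rho_I\rho_J)=0 .
\end{equation}
Here $W_{IJ}\neq0$, because $\rho_I$ and $\rho_J$ are not proportional. Hence $c_I\neq0$, since otherwise \eqref{eq:pyth} would make $\rho_I$ constant.

Fix a class $J$. Put $e_J=0$, and $e_I=W_{IJ}^2/c_I$ for the other classes, if there are any. Set $\lambda_1=\rho_J^2$ and $\lambda_j=e_I$ for $j\in I$. By \eqref{eq:pyth}, each $\lambda_1-e_I$ is a constant multiple of $\rho_I^2$, which says that $E_{1j}=0$. By Proposition~\ref{prop:row} we have a CT, and it is non-trivial because $\lambda_1>e_J$. Proposition~\ref{prop:metric} now gives \eqref{eq:reg}.

\medskip
(ii) Choose a box $U\subseteq V$ in which $K$ is diagonal. Its coordinates are orthogonal and separable, so we have constructed a non-trivial diagonal CT $L$ on $U$. Every diagonal CT $\tilde L$ on $U$ equals $p(L)$ for a polynomial $p$. In Case~1 this follows by interpolation. In Cases~2 and~3, Proposition~\ref{prop:row} shows that $\tilde L=aL+b\Id$ with $a,b$ constant.

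To pass from $U$ to $V$ we use a standard fact. In constant curvature, Killing tensors are locally sums of symmetrized products of Killing vectors \cite{Tho86}. They are therefore real analytic, and they extend from $U$ to the simply connected set $V$. By \eqref{eq:CT}, $S=(\tr L)g-L$ is a Killing tensor for any CT $L$, and $L=\frac{\tr S}{n-1}g-S$. So all CTs are analytic, and our $L$ extends analytically to $V$. By analytic continuation, equation \eqref{eq:CT} with $\alpha=\d\tr L$ and the equation $KL=LK$ hold throughout $V$. The same is true of $\tilde L=p(L)$ for any CT $\tilde L$ on $V$ which preserves the eigenspaces of $K$.

Finally, the set of these tensors $\tilde L$ depends only on the web. Any two admissible choices of $L$ are polynomials in each other, and so have the same eigenspaces.
\end{proof}

\begin{remark}
The consequences drawn in \cite{RM14b} follow by induction on $n$. In \eqref{eq:reg}, a leaf tangent to the variables in $I$ is totally umbilical, with mean curvature vector $H=-\frac12\nabla\log\prod_{b\in B}|e_I-\sigma_b|$. If $|I|>1$, the Gauss equation shows that its curvature is $\kappa+g(H,H)$, which is constant along the leaf. Its coordinates are separable by Theorem~\ref{thm:class}. Hence orthogonal separable coordinates in constant curvature are KEM coordinates.

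Benenti \cite{Ben92} showed that separable coordinates in constant curvature always have an orthogonal equivalent if $g$ is Riemannian, or if $g$ has signature $(-+\cdots+)$ and $\kappa>0$. In these spaces every separable system is therefore equivalent to a KEM system, which is the second separation theorem of \cite{RM14b}.
\end{remark}

\begin{remark}\label{rem:global}
Theorem~\ref{thm:KEM}(ii) can fail when $V$ is not simply connected. On the region $v>0$ of $\mathbb R^3$, take
\[
g=\d t^2+2e^{2t}\,\d u\,\d v,\qquad K=(u\partial_u-v\partial_v)^2+\partial_u^2 ,
\]
where the squares are symmetric products. The metric has curvature $-1$, and $K$ is a sum of squares of Killing vectors. It has the distinct eigenvalues $0$ and $e^{2t}v(-u\pm\sqrt{u^2+1})$, and is diagonal in the coordinates $t$, $\operatorname{arsinh}u\pm\log v$. The coordinate $t$ is connecting, so the CTs commuting with $K$ are $a\,e^{2t}\partial_t\otimes\d t+b\Id$. The isometry $(t,u,v)\mapsto(t+1,u,e^{-2}v)$ preserves $K$ but multiplies $a$ by $e^2$. Thus $K$ descends to the quotient by this isometry, and no non-trivial CT on the quotient commutes with it.
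\end{remark}

\section{Conclusion}

We have derived the classification of \cite{RM14b} and the KEM separation theorem from the linear system \eqref{eq:E}. Constant curvature entered the local argument only through diagonal curvature and the relation \eqref{eq:pyth}. The local conclusion therefore holds for any orthogonally separable metric with diagonal curvature, provided that in Case~3 the functions $\rho_I^2$ are affine functions of one another. It would be interesting to know whether the explicit list in \cite{BKM25}, including its complex coordinates, can be obtained as briefly from Proposition~\ref{prop:row}.

\phantomsection
\end{document}
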